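\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\cg}{\mathfrak{g}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cd}{\mathfrak{d}}
\newcommand{\ce}{\mathfrak{e}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\ci}{\mathfrak{i}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\act}{\triangleright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\;\;}{\hfill$\Box$\par\medskip}

\begin{document}
\parskip 4pt

\begin{center}
{\Large\bf Semidualisation, symmetric pairs\\[4pt] and inhomogeneous Lie bialgebras}

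\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Osei and Schroers showed that the semidual of a double cross sum decomposition $\cg\bowtie\cm$ of a generalised complexification of $\cg$ is a co-boundary Lie bialgebra. We replace their hypothesis by a necessary and sufficient condition, valid for every double cross sum of Lie bialgebras. For trivial co-commutators it says that $\cg$ is the fixed subalgebra of an involution. We extend their formula for the $r$-matrix to factorisations which overlap and are twisted by a 3-cocycle, and then prove a converse. If $\cg$ is semisimple and $V$ is any faithful module, every Lie bialgebra structure on $\cg\ltimes V$ is the semidual of an essentially unique twisted factorisation. The same holds for completely reducible $\cg\subset gl(V)$, unless a summand of $V$ comes from a short grading of a simple Lie algebra. For irreducible complex modules these are precisely the cases where the converse fails.
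\end{abstract}

\section{Introduction}

The symmetry algebra of a flat space is a semidirect sum $\cg\ltimes V$ of a Lie algebra $\cg$ of generalised rotations and an abelian algebra $V$ of momenta. To first order, a quantum deformation of this symmetry is a Lie bialgebra structure on $\cg\ltimes V$. Majid's semidualisation \cite{Majid90,Majid} produces such structures from purely Lie-algebraic input. One starts with a Lie algebra $\cd=\cg\bowtie\cm$ which is the vector space sum of $\cg$ and a complementary subalgebra $\cm$ of positions, and trades the positions for the dual momenta $V=\cm^*$. The brackets involving positions then become co-commutators.

Osei and Schroers \cite{OS} considered the case where $\cd$ is the generalised complexification $\cg_\lambda$ of $\cg$, with brackets
\begin{equation}\label{glambda}
[J_a,J_b]=f_{ab}{}^cJ_c,\qquad [Q_a,J_b]=f_{ab}{}^cQ_c,\qquad [Q_a,Q_b]=\lambda f_{ab}{}^cJ_c
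\end{equation}
and trivial co-commutator. Their main theorem \cite[Theorem 2.2]{OS} states that, if $\cm$ is spanned by $Q_a+F(J_a)$, the semidual is co-boundary with $r$-matrix $P^a\wedge F(J_a)$. For the three-dimensional Euclidean and Poincar\'e algebras this accounts for all $r$-matrices of mixed type in Stachura's classification \cite{Stachura}. They asked when semidualisation is an effective source of $r$-matrices in general, and what happens if $\cd$ has a non-trivial co-commutator.

The closest later result that we know of is due to Elzinga and Yamashita \cite{EY}. Motivated by Stachura's work on the $\kappa$-Poincar\'e group \cite{Stachura2}, they proved that the semidual of an Iwasawa decomposition of a real simple Lie algebra is co-boundary when the maximal compact subalgebra has a non-zero centre. On the side of classification, Zakrzewski \cite{Zak} showed that all Lie bialgebra structures on $so(p,q)\ltimes\RR^{p+q}$ with $p+q\geq3$ are co-boundary. Mixed solutions of the unmodified Yang-Baxter equation on general semidirect sums were described by Bai \cite{Bai}.

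Here we answer both questions of \cite{OS}. We determine exactly when the semidual of a double cross sum of Lie bialgebras is co-boundary, and find all its $r$-matrices. For trivial co-commutators the condition is that $(\cd,\cg)$ be a symmetric pair, which includes the cases in \cite{OS} and \cite{EY}. Our main result is that semidualisation, in a twisted form, is exhaustive. It produces every Lie bialgebra structure on $\cg\ltimes V$, co-boundary or not, for every semisimple $\cg$ and every faithful module $V$. We do not assume that $\cg$ is compact, that $V$ is irreducible or that $V$ carries an invariant metric.

The ingredients of the twisted construction are known. The calculus of Lagrangian complements is Drinfeld's \cite{Drinfeld}, and the twisted cotangent Lie algebras are Bordemann's $T^*$-extensions \cite{Bordemann}. Describing Lagrangian subalgebras by a subalgebra and a 2-form goes back to Stolin \cite{Stolin}; see also \cite{KKPS}. Our twisted factorisations are the infinitesimal version of the data in Ostrik's description of fibre functors on group-theoretical categories \cite{Ostrik}. What we add is the co-boundary criterion and the proof that no other Lie bialgebra structures occur.

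Sect.~2 contains the criterion for double cross sums (Theorem~\ref{criterion}). In Sect.~3 we introduce twisted factorisations and compute their $r$-matrices (Theorem~\ref{twisted}). The converse (Theorem~\ref{converse}) is proved in Sect.~4. In Sect.~5 we apply it to the family \eqref{glambda}, to irreducible modules and to the three-dimensional Lorentz algebra acting on momenta of any spin. Sect.~6 collects the results in a table and says what is left open.

\section{A general criterion for semiduals to be co-boundary}

\subsection{Double cross sums and their semiduals}

All vector spaces are finite-dimensional, over $\RR$ or over $\CC$, and repeated indices are summed. Wedge products are unnormalised, so $x\wedge y=x\otimes y-y\otimes x$. We regard elements of $\Lambda^kE$ as alternating forms on $E^*$ and write $\iota$ for insertion into the first argument. The annihilator of a subspace $U$ is $U^\circ$, and a dot denotes the natural action of a Lie algebra on tensors.

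For a Lie algebra $\ce$ and $r\in\Lambda^2\ce$ we put $\partial r(e)=e\cdot r$. This is a Lie bialgebra structure if and only if
\[
[[r,r]]=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]
\]
is $\ce$-invariant. We then call $r$ a classical $r$-matrix and $\partial r$ co-boundary. A structure is triangular if it equals $\partial r$ for some $r$ with $[[r,r]]=0$. A pair $\cg\subset\cd$ of Lie algebras is {\em symmetric} if there is a decomposition
\begin{equation}\label{symm}
\cd=\cg\oplus\cp,\qquad[\cg,\cp]\subset\cp,\qquad[\cp,\cp]\subset\cg .
\end{equation}
Equivalently, $\cg$ is the fixed subalgebra of an involutive automorphism of $\cd$.

A double cross sum $\cd=\cg\bowtie\cm$ is a Lie bialgebra which is the vector space direct sum of two sub-bialgebras. We denote its co-commutator by $\Delta$ and write
\[
[X,x]=X\act x+L_X(x),\qquad X\act x\in\cm,\quad L_X(x)\in\cg,
\]
for $X\in\cg$ and $x\in\cm$. Let $V=\cg^\circ\cong\cm^*$, and let $Q'_i$ and $P^i$ be dual bases of $\cm$ and $V$. The semidual \cite[Sect.~8.3]{Majid} is the Lie bialgebra $\ce=\cg\oplus V$ in which $\cg$ is a subalgebra, $V$ is an ideal, $\delta(V)\subset\Lambda^2V$, and
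\begin{equation}\label{semidual}
\begin{aligned}
{}[X,P](x)&=-P(X\act x), &\qquad [P,P'](x)&=\Delta(x)(P,P'),\\
\delta(X)&=\Delta(X)+P^i\wedge L_X(Q'_i), &\qquad \delta(P)(x,y)&=P([x,y]).
\end{aligned}
\end{equation}
For $\Delta=0$ these are the conventions of \cite{OS}.

\subsection{The co-boundary condition}

Every element of $\Lambda^2\ce$ has the form
\begin{equation}\label{ansatz}
r=c+P^i\wedge F(Q'_i)+a,\qquad c\in\Lambda^2\cg,\quad F:\cm\to\cg,\quad a\in\Lambda^2V.
\end{equation}
We call $r$ mixed if $c=a=0$. Each of the three terms defines an operation on $\cd$. The map $F$ gives the complement $\cp=\{x-Fx\mid x\in\cm\}$ of $\cg$, and hence the linear involution $\sigma$ which is $1$ on $\cg$ and $-1$ on $\cp$. The term $c$ modifies the co-commutator to
\[
\Delta_c(u)=\Delta(u)-u\cdot c,\qquad u\in\cd .
\]
The term $a$ modifies the bracket. We set $[u,v]_a=[u,v]$ if $u$ or $v$ lies in $\cg$, and define $[x,y]_a\in\cm$ for $x,y\in\cm$ by
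\[
P([x,y]_a)=P([x,y])-(P\cdot a)(x,y)\qquad\forall P\in V.
\]
No Jacobi identity is required of the modified operations.

\begin{theorem}\label{criterion}
Let $\cd=\cg\bowtie\cm$ be any double cross sum of Lie bialgebras. The element \eqref{ansatz} satisfies $\delta=\partial r$ if and only if $a$ is $\cg$-invariant and
\begin{equation}\label{sigmacond}
\sigma[u,v]_a=[\sigma u,\sigma v]_a,\qquad(\sigma\otimes\sigma)\Delta_c(u)=-\Delta_c(\sigma u)\qquad\forall u,v\in\cd.
\end{equation}
Thus the semidual is co-boundary if and only if \eqref{sigmacond} holds for some $c\in\Lambda^2\cg$, some $a\in(\Lambda^2V)^\cg$ and some linear involution $\sigma$ with fixed space $\cg$.
\end{theorem}

\begin{proof}
The components of $X\cdot r=\delta(X)$ in $\Lambda^2\cg$, $V\wedge\cg$ and $\Lambda^2V$ are
\begin{align}
\Delta_c(X)&=0,\label{e1}\\
[X,Fx]-F(X\act x)&=L_X(x),\label{e2}\\
X\cdot a&=0.\label{e3}
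\end{align}
The equation $P\cdot r=\delta(P)$ has components only in $V\wedge\cg$ and $\Lambda^2V$. They are
\begin{align}
P\cdot c+[P,P^i]\wedge F(Q'_i)&=0,\label{e4}\\
Fx\act y-Fy\act x&=[x,y]_a.\label{e5}
\end{align}
Now
\begin{align*}
[X,x-Fx]&=X\act x+L_X(x)-[X,Fx],\\
[x-Fx,y-Fy]_a&\equiv[x,y]_a-Fx\act y+Fy\act x\pmod{\cg}.
\end{align*}
So \eqref{e2} says that $[\cg,\cp]_a\subset\cp$, and \eqref{e5} says that $[\cp,\cp]_a\subset\cg$. Together they are the first condition in \eqref{sigmacond}.

The second condition says that $\Delta_c(\cg)\subset\cg\wedge\cp$ and that $\Delta_c(\cp)$ has no component in $\cg\wedge\cp$. Since $\Delta_c(\cg)\subset\Lambda^2\cg$, the first half is \eqref{e1}. Given this, we have $\Delta_c(x-Fx)=\Delta_c(x)$, so the second half requires $\Delta_c(x)(P,\xi)=0$ for all $x\in\cm$, $P\in V$ and $\xi\in\cp^\circ\cong\cg^*$. Writing $c=\sum c'\otimes c''$ and using $\xi|_\cm=\xi\circ F$, we find
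\[
\Delta_c(x)(P,\xi)=[P,\xi\circ F](x)+\sum P(c'\act x)\,\xi(c'').
\]
This is the left side of \eqref{e4} evaluated on $(x,\xi)$, which proves the first claim. The second follows because every complement of $\cg$ arises from a unique $F$.
\end{proof}

\begin{corollary}\label{sympair}
If $\Delta=0$, the semidual of $\cd=\cg\bowtie\cm$ is co-boundary if and only if $(\cd,\cg)$ is a symmetric pair. Its mixed $r$-matrices correspond bijectively to the decompositions \eqref{symm}, via $r=P^i\wedge F(Q'_i)$ with $F$ the projection onto $\cg$ along $\cp$.
\end{corollary}

\begin{proof}
Here $V$ is abelian, so $[\;,\;]_a=[\;,\;]$ and the first condition in \eqref{sigmacond} is \eqref{symm}. The remaining conditions hold for $c=a=0$.
\end{proof}

Taking $\cd=\cg_\lambda$, with $\cp$ spanned by the $Q_a$, gives the theorem of \cite{OS}. Taking a Cartan decomposition gives the co-boundary theorem of \cite{EY}, for every real semisimple Lie algebra and every complementary subalgebra $\cm$.

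\section{Twisted factorisations and their $r$-matrices}

From now on $V$ is abelian. Ordinary semiduals with $\Delta=0$ satisfy $\delta(\cg)\subset V\wedge\cg$, so they cannot account for all Lie bialgebra structures on $\cg\ltimes V$. In this section we enlarge the construction.

\subsection{Lagrangian complements}

Let $D$ be a Lie algebra with an invariant, non-degenerate symmetric form $\langle\;,\;\rangle$, and let $\Theta(u,v,w)=\langle[u,v],w\rangle$ be the associated 3-form. A subspace $M$ is Lagrangian if $M=M^\perp$. It is then a subalgebra if and only if $\Theta|_M=0$.

Fix a Lagrangian subalgebra $\ce$. Any Lagrangian complement $M$ of $\ce$ is identified with $\ce^*$ by the form, and defines a map
\[
\delta_M:\ce\to\Lambda^2\ce,\qquad\delta_M(e)=\Theta(e,\cdot\,,\cdot)|_M .
\]
If $M$ is a subalgebra, $\delta_M$ is a Lie bialgebra structure. Every Lie bialgebra structure on $\ce$ arises from such a Manin triple $(D,\ce,M)$, which is unique up to isomorphism, and $D$ is called its double \cite{Majid}. The next lemma is standard \cite{Drinfeld}; we include the proof to fix signs.

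\begin{lemma}\label{graphs}
The Lagrangian complements of $\ce$ are the graphs $M_r=\{m+\iota_mr\mid m\in M\}$ with $r\in\Lambda^2\ce$, and $\delta_{M_r}=\delta_M+\partial r$. If $\delta_M=0$, then $M_r$ is a subalgebra if and only if $[[r,r]]+\Theta|_M=0$.
\end{lemma}

\begin{proof}
The graph of a map $M\to\ce$ is isotropic exactly when the map is antisymmetric. Put $r_k=\iota_{m_k}r$. Since $\Theta|_\ce=0$,
\[
\Theta(e,m_1+r_1,m_2+r_2)=\Theta(e,m_1,m_2)+\langle[e,r_1],m_2\rangle-\langle[e,r_2],m_1\rangle,
\]
and the last two terms add up to $(e\cdot r)(m_1,m_2)$. If $\delta_M=0$, then
\[
\Theta(m_1+r_1,m_2+r_2,m_3+r_3)=\Theta(m_1,m_2,m_3)+\sum_{\rm cyclic}\langle[r_1,r_2],m_3\rangle,
\]
and the cyclic sum is $[[r,r]](m_1,m_2,m_3)$.
\end{proof}

\subsection{Twisted semiduals}

Let $\cg\subset\cd$ be any pair of Lie algebras and put $V=\cg^\circ\subset\cd^*$. For a 2-form $\beta$ on a Lie algebra we write $d\beta(u,v,w)=\sum_{\rm cyclic}\beta([u,v],w)$. A {\em twisted factorisation} of $(\cd,\cg)$ consists of a 3-cocycle $\psi\in\Lambda^3\cd^*$ with $\psi(\cg,\cg,\cd)=0$, a subalgebra $\cl\subset\cd$ and a form $\beta\in\Lambda^2\cl^*$ such that
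\begin{equation}\label{fact}
\cg+\cl=\cd,\qquad d\beta=\psi|_\cl,\qquad\beta\text{ is non-degenerate on }\ct=\cg\cap\cl .
\end{equation}

To define its semidual, consider the Lie algebra $D_\psi=\cd\oplus\cd^*$ of \cite{Bordemann}. Its invariant form is $\langle u+\xi,v+\eta\rangle=\xi(v)+\eta(u)$, and its bracket is determined by
\begin{equation}\label{Theta}
\Theta(u+\xi,v+\eta,w+\zeta)=\xi([v,w])+\eta([w,u])+\zeta([u,v])+\psi(u,v,w).
\end{equation}
The Jacobi identity for this bracket is equivalent to the cocycle condition on $\psi$. The subspace $\ce=\cg\oplus V$ is a Lagrangian subalgebra, with the brackets of $\cg\ltimes V$.

Every Lagrangian subspace of $D_\psi$ has the form
\[
L(\cl,\beta)=\{u+\xi\mid u\in\cl,\ \xi|_\cl=\iota_u\beta\}
\]
for a unique subspace $\cl\subset\cd$ and a unique $\beta\in\Lambda^2\cl^*$. By \eqref{Theta}, it is a subalgebra if and only if $\cl$ is a subalgebra and $d\beta=\psi|_\cl$. The projection of $L(\cl,\beta)\cap\ce$ to $\cd$ has kernel $(\cg+\cl)^\circ$, and its image is the kernel of $\beta|_\ct$. Hence \eqref{fact} says precisely that $(D_\psi,\ce,L(\cl,\beta))$ is a Manin triple. We call the resulting Lie bialgebra structure on $\cg\ltimes V$ the {\em twisted semidual}.

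For $\alpha\in\Lambda^2V$, the isometry $u+\xi\mapsto u+\xi+\iota_u\alpha$ fixes $\ce$ pointwise. By \eqref{Theta} it is an isomorphism $D_\psi\to D_{\psi+d\alpha}$. The twisted semidual is therefore unchanged by the {\em shift}
\begin{equation}\label{shift}
(\psi,\cl,\beta)\mapsto(\psi+d\alpha,\ \cl,\ \beta+\alpha|_\cl).
\end{equation}

Any vector space complement $\cp$ of $\cg$ in $\cd$ gives a Lagrangian complement $M=\cp\oplus\cp^\circ$ of $\ce$. For $p,q\in\cp$ and $\xi\in\cp^\circ$, the only non-zero components of $\delta_M$ are
\begin{equation}\label{deltaM}
\begin{gathered}
\delta_M(X)(p,\xi)=\xi([X,p]),\qquad\delta_M(P)(p,q)=P([p,q]),\\
\delta_M(X)(p,q)=\psi(X,p,q).
\end{gathered}
\end{equation}
A double cross sum of Lie algebras is the twisted factorisation $(0,\cm,0)$, with $L(\cm,0)=\cm\oplus\cm^\circ$. Comparing \eqref{deltaM} with \eqref{semidual} shows that its twisted semidual is the ordinary one.

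\subsection{The $r$-matrix of a twisted semidual}

Suppose that $\cd=\cg\oplus\cp$ is a symmetric decomposition. With dual bases $Q_i$ of $\cp$ and $P^i$ of $V$, we define
\begin{equation}\label{Omega}
\Omega=\tfrac12P^i\wedge P^j\wedge[Q_i,Q_j]\in\Lambda^2V\wedge\cg .
\end{equation}
A form $\psi\in\Lambda^3V$ is then a cocycle if and only if it is $\cg$-invariant. Indeed, its differential vanishes on $\cp$ since $[\cp,\cp]\subset\cg$, and inserting $X\in\cg$ into the differential gives $\pm X\cdot\psi$.

Given a twisted factorisation, the subspace $\cm=\{u\in\cl\mid\beta(u,\ct)=0\}$ is a complement of $\ct$ in $\cl$, and so of $\cg$ in $\cd$. It need not be a subalgebra. We define $F:\cp\to\cg$, $a\in\Lambda^2V$ and $c\in\Lambda^2\ct$ by
\begin{equation}\label{Fac}
\begin{gathered}
\cm=\{p+Fp\mid p\in\cp\},\qquad a(p,q)=\beta(p+Fp,q+Fq),\\
\beta(\iota_\xi c,\cdot)|_\ct=\xi|_\ct\quad\forall\xi\in\cg^*.
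\end{gathered}
\end{equation}

\begin{theorem}\label{twisted}
Let $\cg\subset\cd$ be any pair of Lie algebras.
\begin{enumerate}
\item[(1)] A twisted semidual is co-boundary if and only if $(\cd,\cg)$ is symmetric and $\psi$ can be shifted into $\Lambda^3V$. The second condition always holds if $\cg$ is semisimple.
\item[(2)] Fix a symmetric decomposition $\cd=\cg\oplus\cp$ and $\psi\in(\Lambda^3V)^\cg$. Then
\begin{equation}\label{rgen}
(\cl,\beta)\mapsto r=c+P^i\wedge F(Q_i)+a
\end{equation}
is a bijection from the pairs satisfying \eqref{fact} onto the set of all solutions $r\in\Lambda^2\ce$ of
\begin{equation}\label{mybe}
[[r,r]]+\Omega+\psi=0,
\end{equation}
and the twisted semidual has co-commutator $\partial r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) Let $M=\cp\oplus\cp^\circ$. Then $\delta_M=0$ by \eqref{deltaM}, and $\Theta|_M=\Omega+\psi$ by \eqref{Theta}. By Lemma~\ref{graphs}, solutions of \eqref{mybe} correspond bijectively to Lagrangian subalgebras $M_r$ complementary to $\ce$, with co-commutator $\partial r$. It remains to check that $M_r=L(\cl,\beta)$ for the element \eqref{rgen}. The space $M_r$ is spanned by the vectors
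\[
(p+Fp)+\iota_pa,\qquad\iota_\xi c+(\xi-\xi\circ F),\qquad p\in\cp,\quad\xi\in\cp^\circ,
\]
where $\xi\circ F$ is regarded as an element of $V$. The form $\iota_pa$ vanishes on $\ct$ and agrees with $\beta(p+Fp,\cdot)$ on $\cm$. The form $\xi-\xi\circ F$ vanishes on $\cm$ and agrees with $\beta(\iota_\xi c,\cdot)$ on $\ct$. Since $\beta(\cm,\ct)=0$, both vectors lie in $L(\cl,\beta)$. The two spaces have the same dimension, so they are equal.

(1) Sufficiency follows from (2). For necessity, take any complement $\cp$ of $\cg$ and let $M=\cp\oplus\cp^\circ$. We grade $\Lambda\ce$ by the number of factors in $V$. By \eqref{deltaM} we have $\delta_M=\delta_1+\delta_2$, where $\delta_k$ raises the degree by $k$. Here $\delta_2(X)=\iota_X\psi$, while $\delta_1$ vanishes if and only if $\cp$ satisfies \eqref{symm}.

If the twisted semidual is co-boundary then, by Lemma~\ref{graphs}, $\delta_M+\partial r=0$ for some $r$. Let $b=P^i\wedge F(Q_i)$ and $a$ be the components of $r$ of degree one and two. The bracket of $\ce$ respects the grading, so
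\[
\delta_1+\partial b=0,\qquad\delta_2+\partial a=0.
\]
Now $M_b=\cp'\oplus\cp'^\circ$ with $\cp'=\{p+Fp\mid p\in\cp\}$, so the first equation says that $\cp'$ satisfies \eqref{symm}. Since $\iota_Xda=-X\cdot a$, the second says that $\psi-da\in\Lambda^3V$.

Finally, $\delta_M$ is always a 1-cocycle, because it differs from a Lie bialgebra structure by a co-boundary. So is its component $\delta_2$. For semisimple $\cg$, Whitehead's lemma therefore provides $a\in\Lambda^2V$ with $\iota_X\psi=-X\cdot a$.
\end{proof}

For $\cd=\cg_\lambda$, $\psi=0$ and $\beta=0$, equations \eqref{rgen} and \eqref{mybe} are the $r$-matrix and the modified Yang-Baxter equation of \cite{OS}. Part (2) also has a converse which needs no assumption on $\cg$ or $V$.

\begin{corollary}\label{anyg}
Let $r$ be a classical $r$-matrix for $\ce=\cg\ltimes V$ with $[[r,r]]\in\Lambda^2V\wedge\ce$. Then $r$ arises via \eqref{rgen} from a twisted factorisation of a symmetric pair. In particular, every mixed classical $r$-matrix arises from an ordinary double cross sum.
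\end{corollary}

\begin{proof}
Write $[[r,r]]=-\Omega-\psi$ with $\Omega\in\Lambda^2V\wedge\cg$ and $\psi\in\Lambda^3V$. By the grading, both terms are $\ce$-invariant. Define a bracket on $\cd=\cg\oplus V^*$ by using the dual action for $[\cg,V^*]$ and \eqref{Omega} for $[V^*,V^*]$. The Jacobi identity for one element of $\cg$ and two of $V^*$ is the $\cg$-invariance of $\Omega$. For three elements of $V^*$ it is the $V$-invariance, because
\[
(P\cdot\Omega)(x,y,z)=\sum_{\rm cyclic}P([[x,y],z]).
\]
So Theorem~\ref{twisted}(2) applies. If $r$ is mixed, $[[r,r]]$ has degree two, so $\psi=0$. Moreover $c=a=0$ forces $\ct=0$ and $\beta=0$.
\end{proof}

\section{Completeness of semidualisation}

We now start from an arbitrary Lie bialgebra structure on $\ce=\cg\ltimes V$ and try to reconstruct $\cd$. Throughout this section $\cg\subset gl(V)$ is completely reducible. We will use the standard consequences \cite{Jacobson}: $\cg$ is reductive, its centre consists of semisimple operators, and
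\begin{equation}\label{nonil}
\text{$\cg$ has no non-zero ideal consisting of nilpotent operators.}
\end{equation}
Complete reducibility is preserved by complexification and by passing to $V^*$. A subscript $\CC$ denotes complexification, and is to be ignored if the ground field is $\CC$.

\subsection{Prolongations and short gradings}

The first prolongation of $\cg\subset gl(V)$ is the $\cg$-module
\[
\cg^{(1)}=\{T:V\to\cg\text{ linear}\mid T(v)w=T(w)v\ \ \forall v,w\in V\}.
\]
We need one consequence of the classification of prolongations by Cartan and by Kobayashi and Nagano \cite{KN}, which is tabulated in \cite{MS}: if a complex semisimple subalgebra of $gl(U)$ acts irreducibly and has a non-zero first prolongation, then it is $sl(U)$ or $sp(U)$, with $\dim U\geq2$.

\begin{lemma}\label{prolong}
Every $\cg$-equivariant linear map $\cg^*\to\cg^{(1)}$ vanishes.
\end{lemma}

\begin{proof}
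We may work over $\CC$. Decompose $V=\bigoplus U_k$ into irreducible modules and let $\cg_k$ be the image of $\cg$ in $gl(U_k)$. For $T\in\cg^{(1)}$, $v\in U_k$ and $w\in U_l$ we have $T(v)w=T(w)v\in U_k\cap U_l$. Hence restriction embeds $\cg^{(1)}$ in $\bigoplus\cg_k^{(1)}$.

Suppose that $\cg_k^{(1)}\neq0$. Either $\cg_k$ contains the scalars, or it is semisimple and therefore equal to $sl(U_k)$ or $sp(U_k)$. In each case, some central element of the simply connected group with Lie algebra $\cg$ acts on $U_k$ as a scalar $z\neq1$. This element acts as $z^{-1}$ on $\cg_k^{(1)}\subset U_k^*\otimes U_k^*\otimes U_k$ and trivially on $\cg^*$. So there is no non-zero equivariant map $\cg^*\to\cg_k^{(1)}$.
\end{proof}

A short grading of a complex simple Lie algebra is a grading $\cs=\cs_{-1}\oplus\cs_0\oplus\cs_1$ with $\cs_1\neq0$. The subalgebra $\cs_0$ acts faithfully and irreducibly on $\cs_1$, and contains the grading element $E$, which acts as $k$ on $\cs_k$ \cite{KN}. We call $(\cg,V)$ {\em exceptional} if $V_\CC$ has an irreducible summand $U$ such that the image of $\cg_\CC$ in $gl(U)$ is isomorphic, as a linear Lie algebra, to $\cs_0\subset gl(\cs_1)$ for some short grading. Examples are $gl(n)$ and the algebra of rotations and dilations, acting on $\CC^n$. Since $E$ is central in $\cs_0$, a pair with semisimple $\cg$ is never exceptional.

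\subsection{Reconstructing the factorisation}

When we say that a structure on $\cg\ltimes V$ is a twisted semidual of $(\cd,\cg)$, an identification of $\cg$-modules $\cd/\cg=V^*$ is understood.

\begin{theorem}\label{converse}
Let $\cg\subset gl(V)$ be completely reducible.
\begin{enumerate}
\item[(1)] If $(\cg,V)$ is not exceptional, and in particular if $\cg$ is semisimple, then every Lie bialgebra structure on $\cg\ltimes V$ is a twisted semidual.
\item[(2)] In general, a Lie bialgebra structure on $\cg\ltimes V$ is a twisted semidual if and only if $V$ lies in the solvable radical of its double.
\item[(3)] A twisted semidual determines $(\cd,\psi,\cl,\beta)$ up to the shifts \eqref{shift} and up to isomorphisms of $\cd$ which induce the identity on $\cg$ and on $\cd/\cg$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be the double of a Lie bialgebra structure on $\ce=\cg\ltimes V$. It contains the $\cg$-submodules $V\subset\ce\subset V^\perp\subset D$, and the invariant form gives $V^\perp/\ce\cong\cg^*$ and $D/V^\perp\cong V^*$. Our aim is to show that
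\begin{equation}\label{ideal}
\ci=\{u\in V^\perp\mid[u,V]=0\}
\end{equation}
is a Lagrangian ideal of $D$.

{\em Step 1: a filtration of $D$.} For $u\in V^\perp$ and $P\in V$ we have $\langle[u,P],\ce\rangle=\langle u,[P,\ce]\rangle=0$, so $[u,P]\in\ce$. Let $T_u(P)$ be its class in $\ce/V=\cg$. Since $V$ is abelian, the Jacobi identity gives $[[u,P],P']=[[u,P'],P]$, which means that $T_u\in\cg^{(1)}$. The map $u\mapsto T_u$ is $\cg$-equivariant and vanishes on $\ce$, so it is zero by Lemma~\ref{prolong}. Thus $[V^\perp,V]\subset V$. Using this, $[V,V]=0$ and the invariance of the form, we obtain
\[
[V^\perp,V^\perp]\subset V^\perp,\qquad[D,V]\subset V^\perp .
\]
Hence $D\supset V^\perp\supset V$ is a filtration of the Lie algebra $D$. The associated graded Lie algebra is
\[
A=A_{-1}\oplus A_0\oplus A_1,\qquad A_{-1}=D/V^\perp,\quad A_0=V^\perp/V,\quad A_1=V.
\]
It inherits an invariant non-degenerate form which pairs $A_k$ with $A_{-k}$. The algebra $\cg=\ce/V$ is a Lagrangian subalgebra of $A_0$.

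{\em Step 2: if $(\cg,V)$ is not exceptional, then $V\subset\rad A$.} In this step we may work over $\CC$. Suppose that $V\not\subset\rad A$. The radical, and the simple ideals of $A/\rad A$, are preserved by the grading derivation. So there is a graded surjection $\pi:A\to\cs$ onto a simple Lie algebra with a short grading. We will show that $\pi(\cg)=\cs_0$. Then $\cs_1$ is an irreducible quotient of $V$, hence a summand, and $(\cg,V)$ is exceptional.

The graded ideal $K=(\ker\pi)^\perp$ is dual to $\cs$ as an $A$-module, and is therefore irreducible. Since $\cg$ is Lagrangian in $A_0$, the annihilator of $\pi(\cg)$ in $K_0\cong\cs_0^*$ is the ideal $\ck=K\cap\cg$ of $\cg$. We have to show that $\ck=0$. By irreducibility there are two cases.

If $K\subset\ker\pi$, then $K$ is an isotropic ideal and hence abelian. Its elements act nilpotently on $A$, so $\ck=0$ by \eqref{nonil}.

If $K\cap\ker\pi=0$, then $A=K\oplus\ker\pi$ is an orthogonal sum of ideals. We identify $K$ with $\cs$, on which the form is a non-zero multiple of the Killing form. The ideal $\ck$ is isotropic, so it is solvable by Cartan's criterion and therefore central in $\cg$. Let $Z\in\ck$. From $[Z,\pi(\cg)]=0$ we deduce that $[Z,\cs_0]$ is orthogonal to $\pi(\cg)$, and so lies in $\ck$. Thus $({\rm ad}\,Z)^2=0$ on $\cs_0$. On the other hand, $Z$ acts semisimply on $\cs_1\subset V$, and hence on $\cs_0\subset gl(\cs_1)$. So $Z$ is central in $\cs_0$, and is a multiple of $E$ by Schur's lemma. The Killing form takes the value $2\dim\cs_1\neq0$ on $(E,E)$, while $Z$ is isotropic. Hence $Z=0$.

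{\em Step 3: if $V\subset\rad A$, then $\ci$ is Lagrangian.} Let $\rho$ be the representation of $A_0$ on $V$, and consider the ideals
\[
N=\ker\rho=\ci/V,\qquad I=[A_1,A_{-1}]
\]
of $A_0$. The identity $\langle u,[P,x]\rangle=\langle\rho(u)P,x\rangle$ shows that $N$ is the orthogonal space of $I$ in $A_0$. In particular,
\[
\dim N+\dim I=\dim A_0=2\dim\cg .
\]
We have $\cg\cap N=0$ because $V$ is faithful. The elements of $I\subset[\rad A,A]$ act nilpotently on $A$, so $\cg\cap I=0$ by \eqref{nonil}. By the dimension formula, both $N$ and $I$ are therefore complements of $\cg$ in $A_0$. It follows that $\rho(A_0)=\cg$. Then $\rho(I)$ is an ideal of $\cg$ consisting of nilpotent operators, and it vanishes by \eqref{nonil}. Hence $I=N$, and $N$ is Lagrangian in $A_0$. In terms of $D$, we have shown that
\begin{equation}\label{iprops}
\ci=\ci^\perp,\qquad V^\perp=\cg\oplus\ci,\qquad[V^\perp,\ci]\subset\ci,\qquad[D,V]\subset\ci .
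\end{equation}

{\em Step 4: if \eqref{iprops} holds, then $\ci$ is an ideal of $D$.} Since $[\ci,V]=0$, invariance of the form gives $[\ci,D]\subset V^\perp$. For $\xi\in\ci$ and $x\in D$, let $S_\xi(x)$ be the class of $[\xi,x]$ in $V^\perp/\ci=\cg$. By \eqref{iprops}, this vanishes if $\xi\in V$ or $x\in V^\perp$. So $S$ is a $\cg$-equivariant map from $\ci/V\cong\cg^*$ to ${\rm Hom}(V^*,\cg)$. Reducing the Jacobi identity
\[
[[\xi,x],y]-[[\xi,y],x]=[\xi,[x,y]]
\]
modulo $V^\perp$ gives $S_\xi(x)y=S_\xi(y)x$ in $V^*$. Lemma~\ref{prolong}, applied to $\cg\subset gl(V^*)$, now shows that $S=0$. This means that $[\ci,D]\subset\ci$.

{\em Step 5: conclusion.} Suppose that $V\subset\rad A$. By Steps 3 and 4, $\ci$ is a Lagrangian ideal, and in particular abelian. Put $\cd=D/\ci$. The form identifies $\ci$ with $\cd^*$, the algebra $\cg$ embeds in $\cd$, and $V\subset\ci$ becomes $\cg^\circ$. Since $\cg$ is isotropic and meets $\ci$ trivially, it lies in a Lagrangian complement $C$ of $\ci$. Identify $C$ with $\cd$ and put $\psi=\Theta|_C$. Then $\Theta$ is given by \eqref{Theta}, so $\psi$ is a cocycle and $D=D_\psi$. Moreover $\psi(\cg,\cg,\cd)=\langle[\cg,\cg],C\rangle=0$. The Lagrangian subalgebra $\ce^*\subset D$ is complementary to $\ce$, so it equals $L(\cl,\beta)$ for a pair satisfying \eqref{fact}. The given structure is therefore a twisted semidual.

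Together with Step 2 this proves (1). If $V\subset\rad D$, then the associated graded space of $\rad D$ is a solvable ideal of $A$ containing $V$, so again $V\subset\rad A$. Conversely, in $D_\psi$ the space $V$ lies in the abelian ideal $\cd^*$. This proves (2).

For (3), note that $V^\perp=\cg\oplus\cd^*$ in any $D_\psi$. As $V$ is faithful, the space \eqref{ideal} is $\cd^*$. Thus $\cd=D/\ci$ is determined by the Manin triple, and so is $\cl$, which is the image of $\ce^*$. The only choice made is that of $C$. Any other choice is the graph of a 2-form $\alpha$ on $\cd$ with $\iota_X\alpha=0$ for all $X\in\cg$, and changes $(\psi,\beta)$ by a shift.
\end{proof}

\subsection{Sharpness}

Faithfulness cannot be omitted. For $V=0$ the twisted semiduals are the triangular structures on $\cg$, by Theorem~\ref{twisted}(2), and the standard structure on a complex simple Lie algebra is not triangular. The exceptional pairs cannot be omitted either.

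\begin{corollary}\label{sharp}
Let $\cg\subset gl(V)$ be complex and irreducible. All Lie bialgebra structures on $\cg\ltimes V$ are twisted semiduals if and only if $(\cg,V)$ is not exceptional.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{converse}(1). For the other, let $(\cg,V)=(\cs_0,\cs_1)$. Choose a triangular decomposition $\cs=\cn_-\oplus\ch\oplus\cn_+$ with $\ch\subset\cs_0$ and $\cs_1\subset\cn_+$. Equip $D=\cs\oplus\cs_0$ with the Killing form of $\cs$ on the first summand and its negative on the second. Then
\begin{gather*}
\{(X+P,X)\mid X\in\cs_0,\ P\in\cs_1\},\\
\{(H+Y_-,-H+Y_+)\mid H\in\ch,\ Y_-\in\cn_-,\ Y_+\in\cn_+\cap\cs_0\}
\end{gather*}
are complementary Lagrangian subalgebras, and the first is $\cg\ltimes V$. This is the familiar Manin triple of a parabolic subalgebra with its standard structure. Here $V$ lies in a simple ideal of $D$, so Theorem~\ref{converse}(2) shows that the structure is not a twisted semidual.
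\end{proof}

\section{Application to semisimple rotation algebras}

In this section $\cg$ is semisimple and $V$ is faithful. By Theorems~\ref{converse} and~\ref{twisted}, each Lie bialgebra structure on $\cg\ltimes V$ determines a Lie algebra $\cd\supset\cg$, and is co-boundary exactly when $(\cd,\cg)$ is symmetric. We can always take $\psi\in(\Lambda^3V)^\cg$. A triangular structure has $\cd=\cg\ltimes V^*$, by Theorem~\ref{twisted}(2) with $\Omega=\psi=0$ and the uniqueness of $\cd$.

\subsection{Generalised complexifications and irreducible modules}

We first show that the family \eqref{glambda} suffices for the coadjoint module.

\begin{corollary}\label{coadjoint}
Suppose that $\cg_\CC$ is simple. Every Lie bialgebra structure on $\cg\ltimes\cg^*$ is co-boundary. It has an $r$-matrix \eqref{rgen} coming from a twisted factorisation of some $\cg_\lambda$, with $\psi$ a multiple of the Cartan 3-form.
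\end{corollary}

\begin{proof}
An invariant complement of $\cg$ in $\cd$ is a copy of the adjoint module, with basis $Q_a$. The adjoint module occurs exactly once in $\Lambda^2\cg$ \cite{Kostant}. This gives the claim about $\psi$, and shows that $[Q_a,Q_b]=f_{ab}{}^c(sQ_c+tJ_c)$ for some scalars $s$ and $t$. Replacing $Q_a$ by $Q_a-\frac s2J_a$ gives \eqref{glambda} with $\lambda=t+s^2/4$.
\end{proof}

\begin{corollary}\label{irred}
\begin{enumerate}
\item[(1)] If ${\rm Hom}_\cg(V,\Lambda^2V)=0$, every Lie bialgebra structure on $\cg\ltimes V$ is co-boundary.
\item[(2)] If $V$ is irreducible, then either $\cd=\cg\ltimes V^*$ with $V^*$ abelian, or $\cd$ is semisimple and $V$ has an invariant non-degenerate symmetric form. If $V$ is irreducible, has no such form and satisfies $(\Lambda^3V)^\cg=0$, then every Lie bialgebra structure on $\cg\ltimes V$ is triangular.
\end{enumerate}
\end{corollary}

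\begin{proof}
(1) For an invariant complement $\cp\cong V^*$ of $\cg$, the $\cp$-component of the bracket is an equivariant map $\Lambda^2\cp\to\cp$, and so vanishes.

(2) The radical of $\cd$ is a submodule which meets $\cg$ trivially. If it is non-zero, it is an irreducible complement of $\cg$, and its derived algebra, being a proper submodule, vanishes. If $\cd$ is semisimple, its Killing form is non-degenerate on the semisimple subalgebra $\cg$, and hence on the orthogonal complement, which is isomorphic to $V^*$. Under the hypotheses of the last claim we therefore have $\Omega=\psi=0$.
\end{proof}

For $so(p,q)\ltimes\RR^{p+q}$ with $p+q\geq4$, part (1) recovers the co-boundary property proved in \cite{Zak}. Part (2) shows, for example, that all Lie bialgebra structures on $sp(2n,\RR)\ltimes\RR^{2n}$, and on $sl(n,\RR)\ltimes\RR^n$ for $n\geq4$, are triangular.

\subsection{The three-dimensional Lorentz algebra with arbitrary spin}

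Let $\cg=so(2,1)\cong sl(2,\RR)$, and let $V_j$ be its irreducible module of dimension $2j+1$, where $j=\frac12,1,\frac32,\ldots$. For $j=1$ the semidirect sum is the Poincar\'e algebra studied in \cite{OS,Stachura}.

\begin{theorem}\label{spin}
The Lie algebra $so(2,1)\ltimes V_j$ has a Lie bialgebra structure which is not triangular if and only if $j\in\{1,2,3\}$. It has one which is not co-boundary if and only if $j=3$.
\end{theorem}

\begin{proof}
Consider the twisted factorisation of a Lie bialgebra structure. The overlap $\ct$ has even dimension, so $\cl$ has codimension $1$ or $3$ in $\cd$. We go through the two cases of Corollary~\ref{irred}(2).

Suppose that $\cd$ is semisimple. Then $V_j$ has an invariant symmetric form, so $j$ is an integer. The zero weight space of $\cd\cong V_1\oplus V_j$ is two-dimensional, so $\cd$ has rank at most two. As $\dim\cd=2j+4$, its type is $A_1+A_1$, $A_2$, $B_2$ or $G_2$, with $j=1,2,3$ or $5$ respectively. Proper subalgebras of $G_2$ have dimension at most $9$, which excludes $j=5$. For $j=1$ the structure is co-boundary by Corollary~\ref{coadjoint}. For $j=2$ it is co-boundary by Corollary~\ref{irred}(1), since $\Lambda^2V_2=V_1\oplus V_3$.

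Suppose that $\cd=\cg\ltimes W$ with $W=V_j^*$. The structure is then co-boundary, and it is triangular if $\psi=0$. For half-integer $j$ there is no invariant 3-form, since $-1\in SL(2,\RR)$ acts as $-1$. So let $j\geq4$ be an integer and assume that $\psi\neq0$. The subalgebra $U=\cl\cap W$ is abelian, so $\psi|_U=d\beta|_U=0$. Its codimension in $W$ is at most $3$. If it were $3$, we would have $\cl+W=\cd$, and $U$ would be a non-zero proper submodule of $W$. Hence $\psi$ vanishes on a subspace of codimension two.

Choose a weight basis $v_{-j},\ldots,v_j$ of $W$ in which the raising operator sends $v_m$ to $v_{m+1}$. By the Borel fixed point theorem, $\psi$ vanishes on a subspace of $W_\CC$ of codimension two which is stable under the Borel subgroup. The only such stable subspace is the span of the $v_m$ with $m\geq2-j$. The kernel of $\psi$ is a proper submodule, so $\iota_{v_j}\psi\neq0$. Thus one of the numbers
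\[
\gamma_m=\psi(v_j,v_m,v_{-j-m}),\qquad-j\leq m\leq0,
\]
is non-zero. Invariance under the raising operator gives $\gamma_{m+1}=-\gamma_m$, so all of them are non-zero. But $\gamma_{-2}=\psi(v_j,v_{-2},v_{2-j})$ vanishes because $-2\geq2-j$. This contradiction shows that $\psi=0$.

It remains to give examples. A double cross sum with semisimple $\cd$ has a semidual which is not triangular. For $j=1$, take the diagonal in $\cg\oplus\cg$ together with one of the two ideals. For $j=2$, take $so(2,1)\subset sl(3,\RR)$, defined by a diagonal metric, together with the traceless upper triangular matrices. For $j=3$, the action on binary cubics embeds $\cg$ in $sp(4,\RR)\cong V_1\oplus V_3$. The stabiliser $\cm\subset sp(4,\RR)$ of the line through $x^3+y^3$ has codimension three. It meets $\cg$ trivially, since the standard generators send this cubic to $3xy^2$, $3x^2y$ and $3(x^3-y^3)$. Hence $sp(4,\RR)=\cg\bowtie\cm$. All automorphisms of $sp(4,\CC)$ are inner, so the fixed algebra of any involution has rank two. The pair is therefore not symmetric, and the semidual is not co-boundary by Corollary~\ref{sympair}.
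\end{proof}

The last example shows that the conclusion of \cite[Theorem 2.2]{OS} can fail for a general double cross sum, even when $\cg$ and $\cd$ are both simple.

\section{Summary and Discussion}

For a completely reducible pair $(\cg,V)$ which is not exceptional, semidualisation is a bijection between equivalence classes of twisted factorisations and Lie bialgebra structures on $\cg\ltimes V$. Table~\ref{dict} shows how the type of the Lie bialgebra is read off from the factorisation. The type depends only on the pair $(\cd,\cg)$ and the cocycle $\psi$. The second factor $(\cl,\beta)$ selects a particular structure of that type.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$(\cd,\cg)$ and $\psi$, up to shifts & Lie bialgebra & $[[r,r]]$\\
\hline
$\cd=\cg\ltimes V^*$, \ $\psi=0$ & triangular & $0$\\
symmetric, \ $\psi\in\Lambda^3V$ & co-boundary, with $r$ as in \eqref{rgen} & $-\Omega-\psi$\\
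all other cases & not co-boundary & --\\
\hline
\end{tabular}
\caption{Twisted factorisations and their semiduals}
\label{dict}
\end{table}

In the interpretation of \cite{OS}, $\cd$ is the symmetry algebra of a curved momentum space. Theorem~\ref{converse} says that every Lie bialgebra structure on such an inhomogeneous algebra determines a homogeneous momentum space, locally modelled on $\cd/\cg$. For semisimple $\cg$, an $r$-matrix exists exactly when this space is locally symmetric. Its curvature is then, up to sign, the term $\Omega$ in the modified Yang-Baxter equation.

Two questions are not settled here. For exceptional pairs, Theorem~\ref{converse}(2) identifies the twisted semiduals among all Lie bialgebra structures. We have not described the remaining structures, nor decided for which real or reducible exceptional pairs they exist. Also, our parametrisation is in terms of subalgebras and 2-forms and is not a list of normal forms. Producing such a list for a given $\cd$ requires finding its subalgebras transverse to $\cg$, as was done in \cite{OS} for complementary subalgebras in three dimensions.

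\end{document}
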